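\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\sub}{\subseteq}
\newcommand{\x}{\times}
\DeclareMathOperator{\PK}{PK}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Bdd}{Bdd}
\DeclareMathOperator{\ds}{d}
\DeclareMathOperator{\ld}{ld}

\title[A short proof of the classification of precompacta]{A short proof of the classification of the cofinal structures of precompacta}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Precompact sets, compact sets, cofinal equivalence, Tukey order, local density}
\subjclass[2020]{Primary: 03E04, 54A25; Secondary: 54E35}

\begin{document}

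\begin{abstract}
Eshed, Ferrer, Hern\'andez, Szewczak, and Tsaban determined, up to cofinal
equivalence, the family of precompact sets of an arbitrary metric space.
We give a short, self-contained proof of their theorem. One elementary gluing
lemma yields both directions of the equivalence, for all values of the local
density at once.
\end{abstract}

\maketitle

\section{Introduction and related work}

A map $\psi\colon P\to Q$ between partially ordered sets is \emph{cofinal} if
every element of $Q$ lies below some value of $\psi$. Following~\cite{EFHST},
the notation $P\preceq Q$ means that some map from $P$ to $Q$ is monotone and
cofinal. When $P\preceq Q\preceq P$, we write $P\approx Q$ and call these sets
\emph{cofinally equivalent}. This relation implies Tukey equivalence.
Our subject is the family $\PK(X)$ of precompact, that is, totally bounded,
subsets of a metric space $X$. All families of sets are ordered by inclusion,
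and all products are ordered coordinatewise. The symbol $\Fin(I)$ stands for the
family of finite subsets of a set $I$, and $\ds(X)$ for the least
cardinality of a dense subset of a space $X$.

For Polish spaces, the cofinal structure of the compact sets is known from the
work of Christensen~\cite{Chr} and Fremlin~\cite{Fre}.
Chis, Ferrer, Hern\'andez, and Tsaban~\cite{CFHT} described $\PK(G)$ for
metrizable groups $G$. Gartside and Mamatelashvili~\cite{GM1,GM2,GM3} studied
the Tukey types of the compact sets in several classes of spaces, including
complete metric spaces of weight below $\aleph_\omega$.
The general problem was solved by Eshed, Ferrer, Hern\'andez, Szewczak, and
Tsaban~\cite{EFHST}. Their main result~\cite[Theorem~2.10]{EFHST} is
Theorem~\ref{thm:main} below, and we know of no earlier proof of it other than
theirs. Its companions~\cite[Theorems~2.6 and~3.2]{EFHST} are
Theorems~\ref{thm:lc} and~\ref{thm:K}.

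The present proof starts from two estimates, valid for every nonprecompact metric
space:
\[
\Fin(\ds(X))^\N\preceq\PK(X)\preceq\Fin(\ds(X)).
\]
Two observations make the rest short.

First, the right-hand estimate can be applied \emph{inside each ball} around a
point of noncompactness. This gives the local estimate, Lemma~\ref{lem:local},
directly. The original argument~\cite[Lemma~2.12]{EFHST} separates the countable
and uncountable cases, constructs a nondecreasing sequence of cardinalities of
separated sets, and then invokes a result on infinite
products~\cite[Lemma~4.14]{CFHT}. None of these steps is needed here.

Second, the same estimate allows us to glue $\ds(X)$ monotone cofinal maps into
one. Gluing over a single open cover proves \emph{both} directions of the
theorem. This replaces the choice of maximal radii and local enumerations
in~\cite[Lemma~2.11]{EFHST}, and the construction of a separated set whose size is
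the cofinality of the local density in~\cite[Lemma~2.13]{EFHST}. The two cases
of the theorem become two readings of one formula.

The individual devices have precedents. The gluing lemma, Lemma~\ref{lem:glue},
is a variant of a lemma of Gartside and Mamatelashvili~\cite[Lemma~2]{GM3}, and
a special case of its map occurs in~\cite[Lemma~2.13]{EFHST}.
The right-hand estimate is~\cite[Proposition~2.5]{EFHST}. The map for the
left-hand estimate, the use of unions of sets shrinking to a point, and the
deductions of Theorems~\ref{thm:lc} and~\ref{thm:K} are also adapted
from~\cite{EFHST}. What is new is the way these devices are combined.
Everything is proved below, apart from the textbook facts about metric spaces
recalled at the start of the next section.

\section{Precompact sets}

\subsection{Preparations}

Let $\tilde X$ denote the completion of a metric space $X$. A subset of $X$ is
precompact exactly when its closure in $\tilde X$ is compact. In a metric
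space of density $\delta$, every subspace has density at most $\delta$, and
every open cover has a subcover of cardinality at most
$\delta$~\cite[Sections~4.1 and~4.3]{Eng}.

The relation $\preceq$ is transitive, and it passes to products, by applying
maps coordinatewise. For sets $J\sub I$, the map $F\mapsto F\cap J$ shows that
$\Fin(I)\preceq\Fin(J)$. Hence, whenever $|J|\le|I|$, we have
$\Fin(I)\preceq\Fin(J)$ and $\Fin(I)^\N\preceq\Fin(J)^\N$.

\begin{defn}
A \emph{semilattice} is a partially ordered set in which every finite subset,
including the empty one, has a least upper bound, its \emph{join}.
Subsets $Q_i$, $i\in I$, of a semilattice $Q$ \emph{generate} $Q$ if every
element of $Q$ lies below the join of finitely many elements of
$\bigcup_{i\in I}Q_i$.
\end{defn}

In all our semilattices, joins are unions, taken coordinatewise in products.

\begin{lem}[Gluing]\label{lem:glue}
Let $P$ and $Q$ be semilattices, and let $Q$ be generated by sets $Q_i$,
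$i\in I$. If $P\preceq\Fin(I)$ and $P\preceq Q_i$ for all $i\in I$, then
$P\preceq\Fin(I)\x Q$. In particular, $P\preceq Q$.
\end{lem}

\begin{proof}
Fix monotone cofinal maps $\varphi\colon P\to\Fin(I)$ and
$\psi_i\colon P\to Q_i$. The map
\[
\psi(p):=\Bigl(\varphi(p),\ \bigvee_{i\in\varphi(p)}\psi_i(p)\Bigr)
\]
is monotone. Given $(F,q)\in\Fin(I)\x Q$, write $q\le q_1\vee\dots\vee q_m$ with
$q_k\in Q_{i_k}$. Choose $p_0,\dots,p_m\in P$ with
$F\cup\{i_1,\dots,i_m\}\sub\varphi(p_0)$ and $q_k\le\psi_{i_k}(p_k)$ for
$k=1,\dots,m$. Then $(F,q)\le\psi(p_0\vee\dots\vee p_m)$.
\end{proof}

A subset of a metric space is \emph{$\epsilon$-separated} if its distinct points
are at distance at least $\epsilon$. It is \emph{separated} if this holds for some
$\epsilon>0$.

\begin{prop}\label{prp:est}
For every metric space $X$:
\begin{enumerate}
\item $\Fin(\ds(X))^\N\preceq\PK(X)$.
\item If $X$ is not precompact, then $\PK(X)\preceq\Fin(\ds(X))$.
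\end{enumerate}
\end{prop}

\begin{proof}
(1) Take a dense set $D\sub X$ of cardinality $\ds(X)$, and send each function
$f\in\Fin(D)^\N$ to the precompact set
\[
\bigcap_{n\in\N}\ \bigcup_{x\in f(n)}B(x,1/n).
\]
This map is monotone. It is cofinal because, for each $n$, a precompact set is
covered by finitely many balls of radius $1/n$ with centers in $D$.

(2) The precompact subsets of a separated set $S\sub X$ are its finite subsets.
Thus, the map $A\mapsto A\cap S$ shows that $\PK(X)\preceq\Fin(S)$.
Since $X$ is not precompact, it has an infinite separated subset, and so
$\PK(X)\preceq\Fin(\N)$.

For each $n$, take a maximal $1/n$-separated set $D_n\sub X$. By maximality, the
set $D:=\bigcup_nD_n$ is dense. The sets $\Fin(D_n)$ generate $\Fin(D)$, and
$\PK(X)\preceq\Fin(D_n)$ for all $n$. Lemma~\ref{lem:glue} gives
$\PK(X)\preceq\Fin(D)\preceq\Fin(\ds(X))$.
\end{proof}

\subsection{Spaces with a locally compact completion}

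If $X$ is precompact, then $\PK(X)$ has a greatest element, and is cofinally
equivalent to a singleton. The next case follows quickly from
Proposition~\ref{prp:est}.

\begin{thm}\label{thm:lc}
If a metric space $X$ is not precompact and $\tilde X$ is locally compact, then
$\PK(X)\approx\Fin(\ds(X))$.
\end{thm}

\begin{proof}
One direction is Proposition~\ref{prp:est}(2). For the other, cover $\tilde X$
by open sets $V_\alpha$, $\alpha<\ds(X)$, with compact closures. The map
$F\mapsto X\cap\bigcup_{\alpha\in F}V_\alpha$, from $\Fin(\ds(X))$ to $\PK(X)$,
is monotone. It is cofinal, since precompact sets have compact closures in
$\tilde X$.
\end{proof}

\subsection{Spaces whose completion is not locally compact}

\begin{defn}
For a point $y$ of a space $Y$, the \emph{local density} $\ld(y)$ is the least
value of $\ds(V)$ over the neighborhoods $V$ of $y$. Put
$\ld(Y):=\sup_{y\in Y}\ld(y)$, and call this cardinal \emph{realized} if the
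supremum is attained. For an infinite cardinal $\kappa$, put
$\Bdd(\Fin(\kappa)^\N):=\bigcup_{\alpha<\kappa}\Fin(\alpha)^\N$.
\end{defn}

Below, local densities of points are computed in $\tilde X$. Cardinals are
initial ordinals, so the sets $\Fin(\kappa)^\N$ increase with $\kappa$.

\begin{thm}\label{thm:main}
Suppose that the completion $\tilde X$ of a metric space $X$ is not locally
compact. Then
\begin{equation}\label{eq:main}
\PK(X)\approx\Fin(\ds(X))\x\bigcup_{y\in\tilde X}\Fin(\ld(y))^\N.
\end{equation}
In particular, for $\kappa:=\ld(\tilde X)$:
\begin{enumerate}
\item If $\kappa$ is not realized, then
$\PK(X)\approx\Fin(\ds(X))\x\Bdd(\Fin(\kappa)^\N)$.
\item If $\kappa$ is realized or has uncountable cofinality, then
$\PK(X)\approx\Fin(\ds(X))\x\Fin(\kappa)^\N$.
\end{enumerate}
\end{thm}

The proof requires one more lemma.

\begin{lem}\label{lem:local}
If $\tilde X$ is not locally compact, then $\PK(X)\preceq\Fin(\ld(y))^\N$ for
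every point $y\in\tilde X$.
\end{lem}

\begin{proof}
Points with a compact neighborhood have countable local density, and all other
points have infinite local density. As there is a point of the second kind, it
suffices to treat a point $y$ with no compact neighborhood.

Let $B_n$ be the set of points of $X$ at distance less than $1/n$ from $y$. It is
dense in the corresponding ball of $\tilde X$. Hence $B_n$ is not precompact,
and $\ds(B_n)\ge\ld(y)$. We claim that
\[
\PK(X)\preceq\prod_{n\in\N}\PK(B_n)\preceq\prod_{n\in\N}\Fin(\ds(B_n))
\preceq\Fin(\ld(y))^\N.
\]
The second relation is Proposition~\ref{prp:est}(2), applied to each space
$B_n$, and the third holds since $\ds(B_n)\ge\ld(y)$. For the first, use the
monotone map $A\mapsto\langle A\cap B_n:n\in\N\rangle$. Given precompact sets
$A_n\sub B_n$, let $A:=\bigcup_nA_n$. For each $m$, the set $A$ is covered by the
precompact set $A_1\cup\dots\cup A_m$ and the set $B_m$, of diameter at most
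$2/m$. Thus $A$ is precompact. Since $A_n\sub A\cap B_n$ for all $n$, the map is
cofinal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta:=\ds(X)$, $Q:=\bigcup_{y\in\tilde X}\Fin(\ld(y))^\N$, and
$R:=\Fin(\delta)\x Q$. The set $Q$ is an increasing union of semilattices, so
$Q$ and $R$ are semilattices.

Each point $y\in\tilde X$ has an open neighborhood of density $\ld(y)$.
Since $\ds(\tilde X)\le\delta$, some $\delta$ of these neighborhoods, with
repetitions allowed, cover $\tilde X$. Call them $V_\alpha$, $\alpha<\delta$,
and put $Q_\alpha:=\Fin(\ds(V_\alpha))^\N\sub Q$.

\emph{Proof that $\PK(X)\preceq R$.}
Every point $y\in V_\alpha$ satisfies $\ld(y)\le\ds(V_\alpha)$. Hence
$Q=\bigcup_{\alpha<\delta}Q_\alpha$. The space $X$ is not precompact, as
$\tilde X$ is not compact, so $\PK(X)\preceq\Fin(\delta)$ by
Proposition~\ref{prp:est}(2). By Lemma~\ref{lem:local}, we have
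$\PK(X)\preceq Q_\alpha$ for all $\alpha$. Apply Lemma~\ref{lem:glue}.

\emph{Proof that $R\preceq\PK(X)$.}
A precompact subset of $X$ has compact closure in $\tilde X$, and so is covered
by finitely many sets $V_\alpha$. Hence the sets $\PK(X\cap V_\alpha)$ generate
$\PK(X)$. The first projection gives $R\preceq\Fin(\delta)$. For each $\alpha$,
the monotone surjection $(F,f)\mapsto\langle f(n)\cap\ds(V_\alpha):n\in\N\rangle$
gives $R\preceq Q_\alpha$. By Proposition~\ref{prp:est}(1),
\[
R\preceq Q_\alpha\preceq\Fin(\ds(X\cap V_\alpha))^\N\preceq\PK(X\cap V_\alpha).
\]
Apply Lemma~\ref{lem:glue} again. This proves~\eqref{eq:main}.

It remains to identify $Q$. If $\kappa$ is realized, then $Q=\Fin(\kappa)^\N$.
If not, then the cardinals $\ld(y)$ are below $\kappa$ and unbounded in it, so
$Q=\Bdd(\Fin(\kappa)^\N)$. When $\kappa$ has uncountable cofinality, the latter
set equals $\Fin(\kappa)^\N$, because $\bigcup_nf(n)$ is countable, hence bounded
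in $\kappa$, for each $f\in\Fin(\kappa)^\N$.
\end{proof}

\section{Compact sets}

Write $\K(X)$ for the family of compact subsets of $X$.

\begin{thm}\label{thm:K}
Suppose that $X$ is a complete, noncompact metric space, and put
$\kappa:=\ld(X)$.
\begin{enumerate}
\item If $X$ is locally compact, then $\K(X)\approx\Fin(\ds(X))$.
\item If $X$ is not locally compact, then:
\begin{enumerate}
\item $\K(X)\approx\Fin(\ds(X))\x\Bdd(\Fin(\kappa)^\N)$ when $\kappa$ is not
realized.
\item $\K(X)\approx\Fin(\ds(X))\x\Fin(\kappa)^\N$ when $\kappa$ is realized or has
uncountable cofinality.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
By completeness, the closure operation maps $\PK(X)$ onto $\K(X)$, and the
inclusion of $\K(X)$ in $\PK(X)$ is cofinal. Both maps are monotone, so
$\K(X)\approx\PK(X)$. Theorems~\ref{thm:lc} and~\ref{thm:main} now apply, with
$\tilde X=X$.
\end{proof}

For the consequences of these theorems concerning cofinalities, and local bases
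and weights of groups of continuous functions, see~\cite[Sections~3--5]{EFHST}.

\end{document}
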